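# Global weak solutions for compressible nematic liquid crystals in bounded domains for γ > 9/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yu constructed global finite energy weak solutions of the three-dimensional compressible nematic flow in smooth bounded domains for adiabatic exponents $\gamma>3/2$. We prove existence for all $\gamma>9/8$, in every bounded domain. The same range is obtained for unit-length directors with values in a hemisphere. The result is new even for the Navier–Stokes equations with the no-slip condition. The main tool is a local estimate of $\rho|u|$ in $L^2_tH^{-s}_x$, $s>11/(8\gamma+2)$, valid for every bounded-energy flow driven by a finite measure.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain. We consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+a\nabla\rho^\gamma=\operatorname{div}S-\lambda\operatorname{div}\Sigma,\\
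&d_t+u\cdot\nabla d=\theta h,
\end{aligned}\tag{1}
$$

with $u=0$ and $d=d_0$ on $\partial\Omega$, where

$$
S=\mu\nabla u+\mu'(\operatorname{div}u)I,\quad
\Sigma=\nabla d\odot\nabla d-\big(\tfrac12|\nabla d|^2+F(d)\big)I,\quad h=\Delta d-f(d).
$$

Here $a,\mu,\lambda,\theta>0$ and $\mu'\ge0$; the system of [WY] has $\mu'=0$. As in [WY], $F$ is smooth, $f=\nabla F$, and $d\cdot f(d)\ge0$ for $|d|\ge C_0$. Thus $F$ is bounded below, and we normalize $F\ge0$. Note that $\operatorname{div}\Sigma=(\nabla d)^\top h$. The data satisfy

$$
0\le\rho_0\in L^\gamma,\quad m_0=0\text{ on }\{\rho_0=0\},\quad |m_0|^2/\rho_0\in L^1,\quad d_0\in H^1\cap L^\infty. \tag{2}
$$

A *finite energy weak solution* has the following properties for every $T<\infty$.

- We have $0\le\rho\in C_w([0,T];L^\gamma)$, $u\in L^2_tH^1_0$, $\rho u\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $d\in L^\infty_{t,x}\cap C([0,T];L^2)$, $d-d_0\in L^\infty_tH^1_0$ and $h\in L^2_{t,x}$. Initially $(\rho,\rho u,d)=(\rho_0,m_0,d_0)$.
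- System (1) holds in $\mathcal D'((0,T)\times\Omega)$.
- After extension of $\rho,u$ by zero, the continuity equation and
$$b(\rho)_t+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u\tag{3}$$
hold in $\mathcal D'((0,T)\times\mathbb R^3)$, for all $b\in C^1([0,\infty))$ that are constant for large arguments.
- With $\mathcal E=\int_\Omega\big(\frac12\rho|u|^2+\frac{a\rho^\gamma}{\gamma-1}+\frac\lambda2|\nabla d|^2+\lambda F(d)\big)$, for a.e. $t$,
$$\mathcal E(t)+\int_0^t\!\!\int_\Omega\big(S:\nabla u+\lambda\theta|h|^2\big)\le\mathcal E(0).\tag{4}$$

Elliptic regularity gives $d\in L^2_tH^2_{\rm loc}$. It gives $d\in L^2_tH^2(\Omega)$ if $\partial\Omega$ is $C^2$ and $d_0|_{\partial\Omega}\in H^{3/2}$, and we then recover the definition of [WY]. This trace condition is implicit in their solution class.

### Known results

For (1), existence is known for $\gamma>3/2$, by Wang–Yu [WY] and independently Liu–Qing [LQ]. Lin–Lai–Wang [LLW] treated the constraint $|d|=1$ for hemisphere-valued data, also for $\gamma>3/2$.

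Without the director, the classical thresholds are $\gamma\ge9/5$ (Lions [L]) and $\gamma>3/2$ (Feireisl–Novotný–Petzeltová [FNP]). Two preprints of November 2026 go further. Hong–Peng–Zhu [HPZ] obtain $\gamma>4/3$ on the torus, and state in a remark that this extends to smooth bounded domains. Liu–Zhang [LZ] obtain $\gamma>9/8$ for the unforced equations on $\mathbb R^3$.

### New results

**Theorem 1.** *Let $\gamma>9/8$ and let $\Omega\subset\mathbb R^3$ be any bounded domain. For all data (2), system (1) has a global finite energy weak solution.*

*For every such solution, as $t\to\infty$, $\rho(t)\to|\Omega|^{-1}\int\rho_0$ in $L^\alpha(\Omega)$ for $1\le\alpha<\gamma$. Moreover, the $L^2$ distance from $d(t)$ to the set $\{d_*\in d_0+H^1_0:\ d_*\in L^\infty,\ \Delta d_*=f(d_*)\}$ tends to zero.*

**Theorem 2.** *Let $\gamma>9/8$, let $\Omega$ be any bounded domain, and assume (2) with $|d_0|=1$ and $d_0^3\ge0$. Then the constrained system, namely (1) with $|d|=1$, $F=0$ and $h=\Delta d+|\nabla d|^2d$, has a global finite energy weak solution with $d^3\ge0$.*

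These theorems lower the threshold of [WY, LQ, LLW] from $3/2$ to $9/8$. Taking $F=0$ and $d_0$ constant gives weak solutions of the no-slip Navier–Stokes problem for $\gamma>9/8$. To our knowledge, the best range previously asserted for that problem is $\gamma>4/3$.

Both theorems rest on a local estimate. Put $Q=(0,T)\times\Omega$. A *flow of size $E$* in $Q$ is a quadruple $(\rho,u,p,g)$, with $\rho\ge0$, $p\ge a\rho^\gamma$ and $g$ a vector measure, such that

$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S+g\quad\text{in }\mathcal D'(Q),
$$

$$
\operatorname*{ess\,sup}_t\int_\Omega(\rho|u|^2+p)+\|u\|^2_{L^2H^1}+|g|(Q)\le E .
$$

No boundary condition, equation of state or renormalization is assumed.

**Theorem 3.** *Let $\gamma>1$, $s>s_0:=\dfrac{11}{8\gamma+2}$ and $\chi\in C_c^\infty(Q)$. Every flow of size $E$ satisfies*

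$$\big\|\chi\rho|u|\big\|_{L^2(0,T;H^{-s}(\mathbb R^3))}\le C,$$

*where $C$ depends only on $E,s,\chi,Q$ and the coefficients.*

Note that $s_0<1$ exactly when $\gamma>9/8$.

**Relation to earlier methods.** The exponent $9/8$ first appears in [LZ]. So does the strategy of deriving compactness from a fractional momentum bound, itself obtained from a projected determinant estimate. That paper bounds the signed momentum of its whole-space solutions for $s>\max\{s_0,11/12\}$.

Theorem 3 is local, allows measure forces, controls $\rho|u|$, and removes the restriction $s>11/12$. Locality is what handles the boundary, and measure forces are what handle the limit $|d|\to1$. In place of the covering argument of [LZ], we use a pointwise residence-time inequality.

The proof of the determinant inequality by optimal transport follows Serre [S]. The density argument in Section 4 follows Lions [L] and Feireisl [F, FNP].

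The range $1<\gamma\le9/8$ is not reached here. As in [WY], the energy inequality is asserted from the initial time. Our large-time statement uses weaker norms than the one stated in [WY] for $\gamma>3/2$.

## 2. Proof of Theorem 3

Since the Bessel kernel is positive,

$$|m_1|\le m_2\quad\Longrightarrow\quad\|m_1\|_{H^{-s}}\le\|m_2\|_{H^{-s}}.\tag{5}$$

Choose $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$ and $\psi=1$ on $\operatorname{supp}\chi$. Put $\zeta=\psi^4$, $\tilde\rho=\zeta\rho$ and $\tilde p=\zeta p$, extended by zero to $\mathbb R\times\mathbb R^3$. By (5), it suffices to estimate $\tilde\rho|u|$. We have $\tilde p\ge a\tilde\rho^\gamma$ and

$$
\tilde\rho_t+\operatorname{div}(\tilde\rho u)=j,\qquad
(\tilde\rho u)_t+\operatorname{div}(\tilde\rho u\otimes u+\tilde pI)=\operatorname{div}(\zeta S)+G,
$$

where $j=\rho(\zeta_t+u\cdot\nabla\zeta)$ and $G=ju+p\nabla\zeta-S\nabla\zeta+\zeta g$. Both $j$ and $G$ have total variation at most $C$.

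### Step 1. Choice of a Galilean frame

For $|v|\le1$ set $N_v(x)=\int(\zeta S)(t,x+tv)\,dt$. Then $\widehat{N_v}(\xi)=\widehat{\zeta S}(-v\cdot\xi,\xi)$. Integrating first in the component of $v$ parallel to $\xi$ gives

$$
\int_{|v|\le1}|\xi|\,|\widehat{N_v}(\xi)|^2dv\le C\int_{\mathbb R}|\widehat{\zeta S}(\omega,\xi)|^2d\omega .
$$

This is the classical half-derivative gain of the X-ray transform. Also $\|N_v\|_2\le C\|S\|_2$. We may therefore fix $v$ such that $N=N_v$ satisfies $\|N\|_{H^{1/2}}\le C$.

For the rest of this section, evaluate all fields at $(t,x+tv)$; this changes no spatial norm. Put $w=u-v$ and $\langle\cdot\rangle=\int_{\mathbb R}\cdot\,dt$. The equations become

$$
\tilde\rho_t+\operatorname{div}(\tilde\rho w)=j,\qquad
(\tilde\rho w)_t+\operatorname{div}(\tilde\rho w\otimes w+\tilde pI)=\operatorname{div}(\zeta S)+G-jv.\tag{6}
$$

Integrating in time, the nonnegative symmetric matrix $A=\langle\tilde\rho w\otimes w+\tilde pI\rangle$ satisfies

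$$\operatorname{div}A=\operatorname{div}N+G_0,\qquad|G_0|(\mathbb R^3)\le C.\tag{7}$$

The fields $A,N,G_0$ are supported in a fixed ball.

### Step 2. A determinant estimate

Let $\eta(x)=c\exp(-\sqrt{1+|x|^2})$ have integral one. For $0<\ell\le1/2$ put $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$, so that $|\nabla\eta_\ell|\le\eta_\ell/\ell$. With $A_\ell=\eta_\ell*A$, we claim that

$$J:=\int_{\mathbb R^3}(\det A_\ell)^{1/2}dx\le C|\log\ell|^{3/4}.\tag{8}$$

We may assume $\tilde p\not\equiv0$, since otherwise $\tilde\rho=0$. Then $D=(\det A_\ell)^{1/2}$ is positive, bounded and exponentially decaying.

By the theorems of Brenier [B] and McCann [M, Theorem 4.4], there is a convex function $\varphi$ whose gradient pushes $D\,dx/J$ to normalized Lebesgue measure on the unit ball. It satisfies $|\nabla\varphi|\le1$, and the absolutely continuous part of its Hessian has determinant $\frac{4\pi}3D/J$ almost everywhere. The singular part of the Hessian is nonnegative.

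For nonnegative symmetric matrices, $X:Y\ge3(\det X\det Y)^{1/3}$. Hence

$$cJ^{2/3}\le\int A_\ell:\nabla^2\varphi=\int A:\nabla^2\varphi_\ell,\qquad\varphi_\ell=\eta_\ell*\varphi .$$

Let $\kappa\ge0$ be a fixed cutoff equal to one near the supports in (7), and put $V=\kappa\nabla\varphi_\ell$. Convexity gives $|\nabla^2\varphi_\ell|\le\Delta\varphi_\ell$, and $\int\kappa\Delta\varphi_\ell\le\|\nabla\kappa\|_1$. Thus

$$\|V\|_\infty+\|V\|_{W^{1,1}}\le C,\qquad\|\nabla V\|_\infty\le C/\ell .$$

It follows that $\|V(\cdot+z)-V\|_2^2\le C\min\{1,|z|,|z|^2/\ell\}$. Integrating against $|z|^{-4}dz$ gives $\|V\|_{H^{1/2}}^2\le C|\log\ell|$. By (7),

$$
\int A:\nabla^2\varphi_\ell=\int N:\nabla V-\int V\cdot dG_0\le C\|N\|_{H^{1/2}}\|V\|_{H^{1/2}}+C\le C|\log\ell|^{1/2}.
$$

This proves (8).

Now define, by convolution in $x$,

$$r=\eta_\ell*\tilde\rho,\qquad P=\eta_\ell*\tilde p,\qquad e=\eta_\ell*(\tilde\rho|w|^2+\tilde p).$$

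Jensen's inequality and the energy bound give

$$ar^\gamma\le P\le e\le C\ell^{-3},\qquad\iint(r+e)\le C.\tag{9}$$

The matrix $A_\ell-\langle P\rangle I$ is nonnegative and has trace $\langle e\rangle-\langle P\rangle$. Therefore $\det A_\ell\ge\langle P\rangle^2\langle e\rangle$, and

$$\int\langle P\rangle\langle e\rangle^{1/2}dx\le C|\log\ell|^{3/4}.\tag{10}$$

### Step 3. Residence time

By (6), for each $x$ the function $r(\cdot,x)$ has an absolutely continuous, compactly supported representative. Since $\psi^3\le\ell^{-1}\psi^4+\ell^3$, we have

$$|j|\le C(\ell^{-1}\tilde\rho+\ell^3\rho)(1+|w|).$$

Using (6), $|\nabla\eta_\ell|\le\eta_\ell/\ell$ and Cauchy–Schwarz, we obtain

$$|r_t|\le C\ell^{-1}(r+\sqrt{re})+C.$$

Where $r\ge1$, (9) gives $r\le Ce$. Consequently

$$|\partial_t\sqrt r|\le C\ell^{-1}\sqrt e\qquad\text{a.e. on }\{r>1\}.\tag{11}$$

For $L\ge4$ define

$$\tau(x)=|\{t:r(t,x)>L/4\}|,\qquad K(x)=\int_{\{t:\,r(t,x)>L\}}e(t,x)\,dt .$$

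If $K(x)>0$, then $\sqrt{r(\cdot,x)}$ rises from $\sqrt L/2$ to $\sqrt L$. By (11) and Cauchy–Schwarz,

$$\tau\langle e\rangle\ge cL\ell^2 .$$

From (9) we also have $\langle P\rangle\ge cL^\gamma\tau$ and

$$K\le\min\{C\ell^{-3}\tau,\langle e\rangle\}\le C\ell^{-9/4}\tau^{3/4}\langle e\rangle^{1/4}.$$

These three inequalities give

$$
\langle P\rangle\langle e\rangle^{1/2}\ge cL^\gamma\big(\tau^{3/4}\langle e\rangle^{1/4}\big)\big(\tau\langle e\rangle\big)^{1/4}\ge cL^{\gamma+1/4}\ell^{11/4}K .
$$

The resulting bound is trivial where $K=0$. Integrating and using (10),

$$\iint_{\{r>L\}}e\le CL^{-\gamma-1/4}\ell^{-11/4}|\log\ell|^{3/4}.\tag{12}$$

### Step 4. Conclusion

Write $\iint re=\int_0^\infty\big(\iint_{\{r>L\}}e\big)dL$. Use (9) for $L\le4\ell^{-2s_0}$ and (12) for larger $L$. Since $2s_0(\gamma+\frac14)=\frac{11}4$, this yields

$$\iint re\le C\ell^{-2s_0}|\log\ell|^{3/4}.$$

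Next, $\eta_\ell*(\tilde\rho|u|)\le r+\sqrt{re}$ and $r^2\le r+Cre$. Hence

$$\|\eta_\ell*(\tilde\rho|u|)\|_{L^2_{t,x}}^2\le C\ell^{-2s_0}|\log\ell|^{3/4}.$$

Because $\hat\eta\ge1/2$ near the origin, this controls the spatial frequencies $|\xi|\le c/\ell$ of $\tilde\rho|u|$. Multiplying by $\ell^{2s}$ and summing over dyadic $\ell$ proves Theorem 3. ∎

## 3. A test-function identity

From now on $\gamma>9/8$. Fix $s_0<s'<s<1$ and define

$$\sigma=\frac3{1-s}>3,\qquad\frac1q=\frac12+\frac1\sigma,\qquad\nu=\mu+\mu'.$$

Then $W^{1,q}\subset H^s$. Fix a ball $\mathbb B\Supset\Omega$, and write $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. Repeated indices are summed.

If $m$ is integrable with compact support and $|m|\in H^{-s}$, then

$$\int|m||z|\le C\big\||m|\big\|_{H^{-s}}\|z\|_{H^s}\qquad(z\in H^s),\tag{13}$$

and $\int mz$ equals the duality pairing. For $z\in C_c^\infty$ this follows from $\||z|\|_{H^s}\le C\|z\|_{H^s}$, and the general case follows by density.

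We use the Coifman–Meyer commutator estimate in the form [FN, Theorem 10.28]:

$$\|z\mathcal R_{ij}B-\mathcal R_{ij}(zB)\|_{H^{1-3/\sigma}}\le C\|z\|_{H^1}\|B\|_{L^\sigma},\qquad3<\sigma<\infty.\tag{14}$$

**Lemma 4.** *Let $(\rho,u,p,g)$ be a flow in $Q$ with $u\in L^2_tH^1_0$, and extend $u$ by zero. Let $B\in L^\infty_{t,x}$ and $Z\in L^2_{t,x}$ vanish outside $\Omega$ and satisfy $B_t+\operatorname{div}(Bu)=Z$ in $(0,T)\times\mathbb R^3$. Put*

$$\Phi=\nabla\Delta^{-1}B,\qquad W_i=\partial_i\Delta^{-1}Z+u_j\mathcal R_{ij}B-\mathcal R_{ij}(u_jB).$$

*Then for $\chi\in C_c^\infty(Q)$,*

$$
\begin{aligned}
\iint\chi(p-\nu\operatorname{div}u)B={}&-\iint\chi\rho u\cdot W-\int\chi\Phi\cdot dg\\
&-\iint\Phi\cdot\big[\rho u(\chi_t+u\cdot\nabla\chi)+p\nabla\chi-S\nabla\chi\big]\\
&+\mu\iint u_i\big(B\partial_i\chi-\partial_j\chi\,\mathcal R_{ij}B\big).
\end{aligned}\tag{15}
$$

*The right side is bounded in absolute value by $C(E,\chi)\big(\|B\|_{L^\infty L^\sigma}+\|Z\|_{L^2L^q}\big)$.*

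*Proof.* The equation gives $B\in C_w([0,T];L^\sigma)$. The operator $\nabla\Delta^{-1}$ is compact from $L^\sigma(\mathbb B)$ to $C(\overline{\mathbb B})$, so $\Phi$ is continuous in $(t,x)$. By Calderón–Zygmund theory and (14), at almost every time,

$$
\|\Phi\|_\infty+\|\mathcal R_{ij}B\|_2\le C\|B\|_\sigma,\qquad
\|W\|_{H^s(\mathbb B)}\le C\big(\|Z\|_q+\|u\|_{H^1}\|B\|_\sigma\big).\tag{16}
$$

Together with Theorem 3 and (13), this proves the last assertion.

Let $B^\varepsilon$ be a spatial mollification of $B$. By the DiPerna–Lions commutator lemma [DL], $B^\varepsilon_t+\operatorname{div}(B^\varepsilon u)=Z^\varepsilon$ with $Z^\varepsilon\to Z$ in $L^2L^q$. The corresponding field $\chi\Phi^\varepsilon$ belongs to $H^1(0,T;C^1)$, so it is an admissible test function in the momentum equation. We have $\operatorname{div}\Phi^\varepsilon=B^\varepsilon$ and $\Phi^\varepsilon_t+u\cdot\nabla\Phi^\varepsilon=W^\varepsilon$. For the viscous term, use

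$$\int\chi\,\partial_ju_i\,\mathcal R_{ij}B^\varepsilon=\int\operatorname{div}(\chi u)B^\varepsilon-\int u_i\,\partial_j\chi\,\mathcal R_{ij}B^\varepsilon .$$

This gives (15) for $B^\varepsilon$.

As $\varepsilon\to0$, $B^\varepsilon\to B$ boundedly and almost everywhere, and $\Phi^\varepsilon\to\Phi$ uniformly. By (16) and dominated convergence, $W^\varepsilon\to W$ in $L^2H^s(\mathbb B)$. Every term therefore passes to the limit. ∎

## 4. Compactness

**Proposition 5.** *Let $\Omega_n\subset\Omega$ be increasing open sets with union $\Omega$. Let $(\rho_n,u_n,p_n,g_n)$ be flows of size $E$ in $(0,T)\times\Omega_n$, extended by zero, such that:*

- *$p_n=a\rho_n^\gamma+\delta_n\rho_n^\beta$, with $\beta>1$ fixed and $0\le\delta_n\to0$;*
- *$u_n\in L^2_tH^1_0(\Omega_n)$, and $g_n$ is bounded in $L^2_tL^1_x$;*
- *the continuity equation and (3) hold in $(0,T)\times\mathbb R^3$;*
- *$\rho_n\in C([0,T];L^1)$ and $\rho_n(0)\to\rho_0$ in $L^1$.*

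*Then a subsequence converges to a flow $(\rho,u,a\rho^\gamma,g)$ in $Q$ that satisfies the continuity equation and (3) in $(0,T)\times\mathbb R^3$. More precisely,*

$$\rho_n\to\rho\ \text{ in }L^1(Q)\text{ and }C_wL^\gamma,\qquad\rho_nu_n\to\rho u\ \text{ in }C_wL^{2\gamma/(\gamma+1)},$$

*$u_n\rightharpoonup u$ in $L^2H^1_0$, and $g_n\to g$ weakly-$*$ as measures.*

*Proof.* The last hypothesis is used only in Step 6.

Fix a smooth, concave, nondecreasing $T_1$ with $T_1(z)=z$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. For $k\in\mathbb N$ put

$$T_k(z)=kT_1(z/k),\qquad B_n=T_k(\rho_n),\qquad Z_n=\big(B_n-\rho_nT_k'(\rho_n)\big)\operatorname{div}u_n .$$

Then $\partial_tB_n+\operatorname{div}(B_nu_n)=Z_n$ and $|Z_n|\le B_n1_{\{\rho_n>k\}}|\operatorname{div}u_n|$. Bars denote weak limits along a diagonal subsequence. The limits of $B_n$ and $Z_n$ are written $\overline{T_k}$ and $\overline{Z_k}$.

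**Step 1. The convective term.** By the equations and Arzelà–Ascoli, we may assume that $\rho_n\to\rho$ in $C_wL^\gamma$, $\rho_nu_n\to m$ in $C_wL^{2\gamma/(\gamma+1)}$, and $B_n\to\overline{T_k}$ in $C_wL^\sigma$. We may also assume that $u_n$ and $g_n$ converge as stated.

In particular, $B_n$ and $\mathcal R_{ij}B_n$ converge strongly in $L^2H^{-1}(\mathbb B)$. Therefore, in distributions,

$$B_nu_n\to\overline{T_k}\,u,\qquad u_n\mathcal R_{ij}B_n\to u\,\mathcal R_{ij}\overline{T_k},\tag{17}$$

and

$$\partial_t\overline{T_k}+\operatorname{div}(\overline{T_k}\,u)=\overline{Z_k}.\tag{18}$$

The energy bound gives

$$\|\rho_n-B_n\|_{L^1(Q)}\le Ck^{1-\gamma},\qquad\|(\rho_n-B_n)u_n\|_{L^1(Q)}\le Ck^{(1-\gamma)/2}.\tag{19}$$

Thus $\overline{T_k}\to\rho$ and $\overline{T_k}\,u\to m$ in $L^1$ as $k\to\infty$. Hence $m=\rho u$, and the continuity equation passes to the limit. Convexity of $|m|^2/\rho$ gives $\rho|u|^2\in L^\infty L^1$.

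For $\chi\in C_c^\infty(Q)$, the sequence $\chi\rho_nu_n$ converges strongly in $L^2H^{-2}$, by compact embedding. By Theorem 3 and (5), it is bounded in $L^2H^{-s'}$. Interpolation gives

$$\chi\rho_nu_n\to\chi\rho u\quad\text{strongly in }L^2H^{-s}.\tag{20}$$

Since $\rho|u|\le\overline{\rho|u|}$, also $|\chi|\rho|u|\in L^2H^{-s}$. By (13) and (20), $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in $\mathcal D'(Q)$. The sequence is bounded in $L^1$, so this convergence also holds against $C_c(Q)$.

**Step 2. The pressure does not concentrate.** Since $B_n^\sigma\le(2k)^{\sigma-1}\rho_n$,

$$\|B_n\|_{L^\infty L^\sigma}+\|Z_n\|_{L^2L^q}\le Ck^{1-1/\sigma}.$$

For $\chi\ge0$, Lemma 4 gives $\iint\chi p_nB_n\le C_\chi k^{1-1/\sigma}$. Thus

$$\iint_{\{\rho_n>k\}}\chi p_n\le C_\chi k^{-1/\sigma}.$$

It follows that $\rho_n^\gamma$ is locally equi-integrable and that $\delta_n\rho_n^\beta\to0$ in $L^1_{\rm loc}(Q)$. Since $\overline{\rho^\gamma}\ge\rho^\gamma$, the limit $(\rho,u,a\overline{\rho^\gamma},g)$ is a flow.

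**Step 3. The effective viscous flux.** Apply Lemma 4 to $(B_n,Z_n)$. Apply it also to the limit flow with $(\overline{T_k},\overline{Z_k})$, using (18).

We have $\Phi_n\to\Phi$ uniformly on $[0,T]\times\overline{\mathbb B}$. By (16) and (17), $W_n\rightharpoonup W$ in $L^2H^s(\mathbb B)$. Hence the first term on the right of (15) converges, by (20). The terms containing $\Phi_n$ converge by Steps 1 and 2, and the last term converges by (17). Comparing left sides yields, almost everywhere in $Q$,

$$
a\big(\overline{\rho^\gamma T_k}-\overline{\rho^\gamma}\;\overline{T_k}\big)=\nu\big(\overline{T_k\operatorname{div}u}-\overline{T_k}\operatorname{div}u\big).\tag{21}
$$

**Step 4. The oscillation bound.** For $y,z\ge0$,

$$|T_k(y)-T_k(z)|^{\gamma+1}\le(y^\gamma-z^\gamma)(T_k(y)-T_k(z)).$$

Take $y=\rho_n$ and $z=\rho$, and pass to weak limits. By convexity and concavity, $(\overline{\rho^\gamma}-\rho^\gamma)(\overline{T_k}-T_k(\rho))\le0$. So

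$$0\le\overline{|B_n-T_k(\rho)|^{\gamma+1}}\le\overline{\rho^\gamma T_k}-\overline{\rho^\gamma}\;\overline{T_k}.\tag{22}$$

Put $Y_k=\lim_n\|B_n-T_k(\rho)\|_{L^{\gamma+1}(Q)}$. Then $\|\overline{T_k}-T_k(\rho)\|_{\gamma+1}\le Y_k$. Integrating (21) and (22) over $Q$ gives

$$
Y_k^{\gamma+1}\le C\lim_n\iint(B_n-\overline{T_k})\operatorname{div}u_n\le CY_k\limsup_n\|\operatorname{div}u_n\|_2.\tag{23}
$$

Hence $\sup_kY_k<\infty$. Since $\gamma+1>2$, interpolation with (19) shows that

$$\|\overline{T_k}-T_k(\rho)\|_{L^2(Q)}\to0\qquad(k\to\infty).\tag{24}$$

**Step 5. Renormalization.** Let $b\in C^1$ satisfy $b'=0$ on $[M,\infty)$. The bounded solution $\overline{T_k}$ of (18) can be renormalized [DL]. Thus $b(\overline{T_k})$ satisfies (3), with $\overline{T_k}$ in place of $\rho$ and the additional source $b'(\overline{T_k})\overline{Z_k}$. The $L^1$ norm of this source is at most

$$C\limsup_n\big\|B_n1_{\{\rho_n>k\}}\big\|_{L^2(\{\overline{T_k}\le M\})}.$$

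On $\{\overline{T_k}\le M\}$ we have $B_n\le M+|B_n-\overline{T_k}|$. Also $|\{\rho_n>k\}|\le C/k$. By Hölder's inequality and the bound on $Y_k$, the source tends to zero as $k\to\infty$. This proves (3) for $\rho$.

**Step 6. Strong convergence.** Let $\Lambda_k(z)=z\int_1^zT_k(y)y^{-2}dy$. This function is convex, equals $z\log z$ for $z\le k$, and is affine for $z\ge3k$. It satisfies $z\Lambda_k'-\Lambda_k=T_k$.

Apply (3) to $\Lambda_k(\cdot+\varepsilon)$ minus a suitable linear function, and let $\varepsilon\to0$. Using conservation of mass, we obtain

$$\frac d{dt}\int\Lambda_k(\rho)=-\int T_k(\rho)\operatorname{div}u,$$

and the same identity for $(\rho_n,u_n)$.

For $\rho_n$, the initial value in this identity is $\int\Lambda_k(\rho_n(0))$, which tends to $\int\Lambda_k(\rho_0)$. For $\rho$, the initial value is at least $\int\Lambda_k(\rho_0)$, by convexity and weak continuity. Both sides of (21) are nonnegative by (22). Thus, for a.e. $t$,

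$$
\limsup_n\int\big(\Lambda_k(\rho_n)-\Lambda_k(\rho)\big)(t)\le\int_0^t\!\!\int\big(T_k(\rho)-\overline{T_k}\big)\operatorname{div}u .
$$

By (24), the right side tends to zero as $k\to\infty$. Moreover $|\Lambda_k(z)-z\log z|\le1_{\{z>k\}}z\log z$, and the densities are bounded in $L^\gamma$. Hence

$$\limsup_n\int(\rho_n\log\rho_n)(t)\le\int(\rho\log\rho)(t).$$

Weak convergence and strict convexity give $\rho_n(t)\to\rho(t)$ in $L^1$ for a.e. $t$. Therefore $\rho_n\to\rho$ in $L^1(Q)$, and $\overline{\rho^\gamma}=\rho^\gamma$ by Step 2. ∎

## 5. Proof of Theorem 1

### Solutions with artificial pressure

We start from the standard construction at fixed artificial pressure.

**Proposition 6.** *Let $U$ be a smooth bounded domain, $\gamma>1$, $\beta>\max\{5,\gamma\}$, $\delta>0$ and $T<\infty$. Take smooth data on $\overline U$, with $\rho_0>0$ constant near $\partial U$ and $m_0$ compactly supported.*

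*Then (1) with pressure $a\rho^\gamma+\delta\rho^\beta$ has a finite energy weak solution on $(0,T)\times U$, the energy containing the extra term $\delta\rho^\beta/(\beta-1)$. It satisfies $\rho\in C([0,T];L^1)$, $d\in L^2_tH^2(U)$ and $|d|\le\max\{C_0,\|d_0\|_\infty\}$.*

*If $F=(1-|d|^2)^2/(4\varepsilon^2)$, $|d_0|\le1$ and $d_0^3\ge0$, then $|d|\le1$ and $d^3\ge0$.*

This is the outcome of the Galerkin and artificial-viscosity limits in [WY, Propositions 4.1 and 5.1], which follow [FNP, §§2–3]. See [LLW, §§2 and 4] for $\mu'>0$ and for the maximum principles, which are applied at the Galerkin level.

Those papers have $\gamma>3/2$ as a standing assumption, but it is not needed at fixed $\delta$. The energy bounds $\rho$ in $L^\infty L^\beta$ and $\rho u$ in $L^\infty L^{2\beta/(\beta+1)}$, and one uses these bounds in place of those with exponent $\gamma$. The size of the exponent then enters in three places.

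1. The gradient estimate for the parabolic density equation and the Bogovskii estimate of $\rho$ in $L^{\beta+1}$ need $\beta>4$.
2. Convergence of the convective term needs $2\beta/(\beta+1)>6/5$.
3. The div–curl step in the effective flux identity needs $\frac{\beta+1}{2\beta}+\frac1\beta<\frac56$, that is, $\beta>9/2$. This replaces their condition $\beta>6\gamma/(2\gamma-3)$, which is $\frac{\gamma+1}{2\gamma}+\frac1\beta<\frac56$.

Of the term $a\rho^\gamma$, the construction uses only that it is increasing, has a convex potential, and is at most $a(1+\rho^\beta)$. The director estimates do not involve $\gamma$. Since $\rho\in L^\infty L^2$, renormalization and strong continuity in $L^1$ follow from [DL].

### Existence

Exhaust $\Omega$ by increasing smooth domains $\Omega_n\Subset\Omega$, and fix $\beta>\max\{5,\gamma\}$.

Choose smooth positive $\rho_{0,n}$ on $\overline{\Omega_n}$, constant near the boundary, whose extensions by zero converge to $\rho_0$ in $L^\gamma$. Choose $z_n\in C_c^\infty(\Omega_n)$ converging to $m_0/\sqrt{\rho_0}$ in $L^2$, and put $m_{0,n}=\sqrt{\rho_{0,n}}\,z_n$. Choose $\delta_n\to0$ with $\delta_n\int\rho_{0,n}^\beta\to0$.

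For the director, take a locally finite partition of unity $(\kappa_i)$ in $\Omega$ and set

$$d_{0,n}=\sum_i\kappa_i\,(\omega_{i,n}*d_0),$$

where the $\omega_{i,n}$ are mollifiers of sufficiently small radius. Then $d_{0,n}\in C^\infty(\Omega)$ and $d_{0,n}-d_0\to0$ in $H^1_0(\Omega)$. The values of $d_{0,n}$ lie in the closed convex hull of the range of $d_0$.

Let $(\rho_n,u_n,d_n)$ be given by Proposition 6 on $(0,n)\times\Omega_n$. Outside $\Omega_n$, put $d_n=d_{0,n}$ and let $\rho_n,u_n,h_n$ vanish. The initial energies converge to $\mathcal E(0)$. By the energy inequality, the force

$$g_n=-\lambda(\nabla d_n)^\top h_n$$

is bounded in $L^2_tL^1_x$. Proposition 5 therefore applies on every finite time interval, and we take a diagonal subsequence.

The sequence $d_n-d_0$ is bounded in $L^\infty_{t,x}\cap L^\infty_tH^1_0$. Its time derivative $\theta h_n-u_n\cdot\nabla d_n$ is bounded in $L^2L^{3/2}$. Hence $d_n\to d$ in $C([0,T];L^2)$ along a subsequence.

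Since $\Delta d_n=h_n+f(d_n)$ in $\Omega_n$, the sequence is also bounded in $L^2H^2_{\rm loc}$. By interpolation, $d_n\to d$ in $L^2H^1_{\rm loc}$. It follows that

$$\Sigma_n\to\Sigma\ \text{in }L^1_{\rm loc},\qquad u_n\cdot\nabla d_n\to u\cdot\nabla d\ \text{in }\mathcal D',\qquad h_n\rightharpoonup\Delta d-f(d)\ \text{in }L^2 .$$

Thus $g=-\lambda\operatorname{div}\Sigma$, and (1) and (3) hold. The initial and boundary conditions are preserved by the stated convergences. Each term on the left of (4) is lower semicontinuous under them, so (4) holds.

### Large time

Let $(\rho,u,d)$ be any global finite energy weak solution, and let $t_n\to\infty$. Consider the translates $(\rho_n,u_n,d_n)=(\rho,u,d)(t_n+\cdot)$ on $(0,1)$. By (4), they define flows of bounded size, with $u_n\to0$ in $L^2H^1_0$, $h_n\to0$ in $L^2$, and $g_n\to0$ in $L^2L^1$.

Steps 1–4 of Proposition 5 apply, and (23) gives $Y_k=0$ for every $k$. By (19), a subsequence of $\rho_n$ converges strongly in $L^1$. The limit momentum equation is $\nabla\rho_\infty^\gamma=0$. By connectedness and conservation of mass, $\rho_\infty=|\Omega|^{-1}\int\rho_0$.

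Take $b\ge0$ admissible in (3) and vanishing only at $\rho_\infty$. The time average of $\int_\Omega b(\rho_n)$ tends to zero. By (3), so does its essential oscillation on $(0,1)$. Thus $\rho(t)\to\rho_\infty$ in measure, and hence in $L^\alpha$ for $\alpha<\gamma$, outside a null set of times. Weak continuity and lower semicontinuity of the norm remove that null set.

Finally, $\partial_td_n\to0$ in $L^2L^{3/2}$. A subsequence of $d_n$ therefore converges in $C([0,1];L^2)$ to a bounded, time-independent $d_*\in d_0+H^1_0$. Since $h_n\to0$, we have $\Delta d_*=f(d_*)$. ∎

## 6. Proof of Theorem 2

We use the compactness theorem of Lin and Wang [LW], in the form stated in [LLW, Theorem 3.1].

> Let $\varepsilon_n\to0$, and let $d_n$ be $H^1$ maps on a smooth bounded domain in $\mathbb R^3$, with $|d_n|\le1$ and $d_n^3\ge0$. Put $F_n(d)=(1-|d|^2)^2/(4\varepsilon_n^2)$. Suppose that $\int(|\nabla d_n|^2+F_n(d_n))$ and $\|\Delta d_n-\nabla F_n(d_n)\|_2$ are bounded. Then along a subsequence $d_n$ converges strongly in $H^1_{\rm loc}$, and $F_n(d_n)\to0$ in $L^1_{\rm loc}$.

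The data $d_{0,n}$ of Section 5 take values in the closed upper half ball. Choose $\varepsilon_n\to0$ so slowly that $\int_\Omega F_n(d_{0,n})\to0$, and repeat the construction with $F=F_n$.

The bound for $g_n$ in $L^2L^1$ uses only the energy, so Proposition 5 applies unchanged. As before, $d_n\to d$ in $C([0,T];L^2)$ and $h_n\rightharpoonup h$ in $L^2$. The limit satisfies $|d|=1$ and $d^3\ge0$.

For $\Omega'\Subset\Omega$, put

$$y_n(t)=\int_{\Omega'}\big(|\nabla d_n-\nabla d|^2+F_n(d_n)\big)(t)\,dx\le C.$$

Fix $M>0$. Since $d_n(t)\to d(t)$ in $L^2$, the quoted theorem gives

$$y_n(t)\,1_{\{\|h_n(t)\|_2\le M\}}\to0\qquad\text{for a.e. }t.$$

The set of times at which $\|h_n(t)\|_2>M$ has measure at most $C/M^2$. Dominated convergence, followed by $M\to\infty$, gives $\int_0^Ty_n\to0$.

Hence $\Sigma_n\to\nabla d\odot\nabla d-\frac12|\nabla d|^2I$ in $L^1_{\rm loc}$. The momentum equation and $d_t+u\cdot\nabla d=\theta h$ follow.

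It remains to identify $h$. Since $|d|=1$, the director equation gives $d\cdot h=0$. The identity $d_n\times h_n=\partial_j(d_n\times\partial_jd_n)$ passes to the limit. Testing the limit with $d\times\phi$, for $\phi\in C_c^\infty(Q;\mathbb R^3)$, gives

$$\iint h\cdot\phi=\iint\big(|\nabla d|^2d\cdot\phi-\nabla d:\nabla\phi\big).$$

Thus $h=\Delta d+|\nabla d|^2d$. The initial and boundary conditions and the energy inequality follow as in Section 5. ∎
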